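# Weakly stable shocks in compressible elastodynamics: a sharp criterion for nonlinear well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar Lax shocks in isentropic neo-Hookean elastodynamics are known to be either uniformly or weakly stable. Trakhinin conjectured that the weakly stable ones are also nonlinearly stable. In every dimension $d\ge2$ we determine exactly when the nonlinear shock-front problem is well posed, with Lipschitz dependence on the data and any finite loss of derivatives. For $d=2$ it is well posed except on two explicit hypersurfaces of parameters. For $d\ge3$ there are two open sets of weakly stable shocks: the problem is well posed on one and ill posed on the other.

## 1. Introduction and results

### 1.1 The model

Let $y(t,X)\in\mathbb R^d$ be the motion, $v=y_t$, $F=\nabla y$ with columns $F_j$, and $J=\det F=1/\rho$. The pressure $p$ is smooth, with $p'>0$. Put $h'(J)=-p(1/J)$, so that $h''>0$. In material coordinates, the system studied in [MTT, T, ST], together with its constraints, reads

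$$F_t=\nabla v,\qquad v_t=\operatorname{div}S(F),\qquad S(F)=F+h'(J)\operatorname{cof}F. \tag{1}$$

We write it as $\sum_{j=0}^d\partial_jf_j(U)=0$, with $U=f_0(U)=(F,v)$, $\partial_0=\partial_t$ and $A_j=Df_j$.

Consider a planar shock with constant states $\bar U^\pm=(F^\pm,v^\pm)$ in $\pm(X_1+\sigma t)>0$, where $\sigma>0$. The side $+$ is downstream, and $[g]=g^+-g^-$. The columns $F_2,\dots,F_d$ do not jump. Let $n$ be the unit vector orthogonal to them with $\nu:=F_1^+\cdot n>0$, and set

$$c^2=p'(\rho^+),\qquad R=\frac{J^-}{J^+},\qquad m=\frac{[h']}{[J]\,h''(J^+)}.$$

The Rankine–Hugoniot conditions are

$$F^-=(I+(R-1)\,n\otimes n)F^+,\qquad [v]=\sigma[F_1],\qquad \sigma^2=1+mc^2/\nu^2. \tag{2}$$

We always assume the Lax conditions

$$h''(J^-)<[h']/[J]<h''(J^+). \tag{3}$$

As in [T], let $M=\sigma\nu/c$, $M_1=\nu/c$, $M_*^2=1+M_1^2$ and $\beta^2=M_*^2-M^2=1-m$. Put $\mathsf C=I+c^{-2}F^+(F^+)^\top$. For unit vectors $e\perp n$ define

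$$K(e)=\frac1{M_*^4}\Big(M\sqrt{M_*^2\,e\cdot\mathsf Ce-(n\cdot\mathsf Ce)^2}-\beta\,n\cdot\mathsf Ce\Big)^2.$$

The criterion compares the following number and set:

$$\mathcal K=Rm-1,\qquad \mathcal G=\{K(e):e\perp n,\ |e|=1\}.$$

For $d=2$, $\mathcal G=\{K_{\min},K_{\max}\}$. In the notation of [T], these two numbers are $K_1,K_3$, and $\mathcal K=K-K_2$.

For $d\ge3$, $\mathcal G$ is the interval $[K_{\min},K_{\max}]$. It has positive length unless $\mathsf C$ is invariant under rotations about $n$.

### 1.2 Previous results

- Morando, Trakhinin and Trebeschi [MTT] proved for $d=2$ that $\mathcal K<K_{\min}$ implies uniform stability.
- Trakhinin [T] proved that this condition is also necessary, and that all other shocks are weakly stable.
- Shafeev and Trakhinin [ST] extended this classification to $d=3$. Plaza and Vallejo [PV] gave a spectral classification for all $d$ when $h'''<0$.

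By Majda and Métivier [Ma, Me2], uniformly stable shocks are nonlinearly stable. Weakly stable shocks in isentropic *gas* dynamics were treated by Coulombel [C1, C2] and Coulombel–Secchi [CS]. For weakly stable elastic shocks, the results above concern only the constant-coefficient linearization. Their nonlinear stability is conjectured, and posed as an open problem, in [T].

### 1.3 New results

Let $X'=(X_2,\dots,X_d)$ range over $\mathbb Y$, which is $\mathbb R^{d-1}$ or a flat torus. Straighten a perturbed front by $z=X_1+\sigma t-\varphi(t,X')$. With $\mathcal I=\{0,2,\dots,d\}$, the problem becomes

$$\sum_{j\in\mathcal I}A_j(U^\pm)\partial_jU^\pm+A_z(U^\pm,\nabla\varphi)\partial_zU^\pm=0\qquad(\pm z>0), \tag{4}$$

$$\sigma[f_0]+[f_1]-\sum_{j\in\mathcal I}\partial_j\varphi\,[f_j]=0\qquad(z=0), \tag{5}$$

where $A_z=\sigma I+A_1-\sum_{j\in\mathcal I}\partial_j\varphi A_j$. A *smooth solution* is one with $\mathbf u=(U^+-\bar U^+,U^--\bar U^-,\varphi)\in H^\infty$.

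An initial value $D\in H^\infty$ for $\mathbf u$ is *admissible* if:

- its first two components vanish for $|z|\ge1$;
- the initial $F$ is a gradient in $X$;
- (4)–(5) has a formal power series solution in $t$ starting from $D$ (the usual compatibility conditions).

**Theorem 1 (well-posedness).** *Let $\mathcal K\notin\mathcal G$. For all $T>0$ and $l\in\mathbb N$ there are $k,\delta,C$ with the following property. Every admissible $D$ with $\|D\|_{H^k}<\delta$ has a smooth solution on $[0,T]$, unique on every subinterval $[0,T']$. Any two such solutions satisfy*

$$\|\mathbf u-\tilde{\mathbf u}\|_{H^l}\le C\|D-\tilde D\|_{H^k}.$$

**Theorem 2 (ill-posedness).** *Let $\mathcal K\in\mathcal G$ and let $\mathbb Y$ be a torus. There is $T_0>0$ such that the following holds for all $T\in(0,T_0]$, $k\in\mathbb N$, $\delta,C>0$ and $\alpha\in(\frac12,1]$. There are admissible data $D,\tilde D$ of $H^k$ norm less than $\delta$, and a smooth solution $\mathbf u$ with datum $D$, such that no smooth solution on $[0,T]$ with datum $\tilde D$ satisfies*

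$$\sum_\pm\|U^\pm-\tilde U^\pm\|_{L^\infty}+\|\varphi-\tilde\varphi\|_{W^{1,\infty}}\le C\|D-\tilde D\|_{H^k}^\alpha. \tag{6}$$

Thus, for perturbations periodic along the front, **the conclusion of Theorem 1 holds if and only if $\mathcal K\notin\mathcal G$.** The last three rows of the following table are new.

| Range | Spectral type | $d=2$ | $d\ge3$ |
|---|---|---|---|
| $\mathcal K<K_{\min}$ | uniformly stable | well posed | well posed |
| $\mathcal K\in\{K_{\min},K_{\max}\}$ | weakly stable | ill posed | ill posed |
| $K_{\min}<\mathcal K<K_{\max}$ | weakly stable | well posed | ill posed |
| $\mathcal K>K_{\max}$ | weakly stable | well posed | well posed |

All rows occur. Indeed, $F^+$, $c$, $m\in(0,1)$ and $R>1$ can be prescribed freely by choosing $h$, and $\mathcal G$ does not involve $R$.

For example, take $p=2\sqrt\rho$, $F^+=\operatorname{diag}(\frac12,\frac12,4)$ and $R=9$. Then $m=\frac16$, $\mathcal K=\frac12$ and $\mathcal G=[\frac5{12},\frac{17}3]$. This shock and all nearby ones are ill posed.

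Theorem 2 concerns dependence on the data. It does not exhibit a datum without a solution, and it does not cover exponents $\alpha\le\frac12$.

### 1.4 Standard results used

A system is *constantly hyperbolic* if its characteristic speeds are real, semisimple and of constant multiplicity.

Write $s=\gamma+i\tau$ and $\zeta=(\gamma,\tau,\eta)$, where $(\tau,\eta)$ is dual to $(t,X')$. We use the pseudodifferential calculus in $(t,X')$ with parameter $\gamma\ge1$ [BS, CP], conjugated by $e^{\gamma t}$ so that $\operatorname{Op}(s)=\partial_t$. We often omit "Op". With $\Lambda=\operatorname{Op}(|\zeta|)$, put

$$|u|_l=\|e^{-\gamma t}\Lambda^lu\|_{L^2(\mathbb R\times\mathbb Y)},\qquad \|V\|_l^2=\int_0^\infty|V(z)|_l^2\,dz.$$

For a function $V$ on $z>0$, $|V|_l$ denotes the norm of its trace.

**(A) The Cauchy problem** [BS]. Constantly hyperbolic systems have finite propagation speed. Smooth perturbations of a constant state that are small in a sufficiently high $H^k$ have a smooth solution on a given interval $[0,T]$. For each $l$ and large $k$, the solution map is Lipschitz from a small $H^k$ ball to $H^l$.

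**(B) Kreiss's estimate** [K, CP, Me1, BS]. Let $\partial_z-G(\mathbf p,\zeta)$ come from a noncharacteristic, constantly hyperbolic system depending smoothly on a parameter $\mathbf p$. The stable subspace of $G$ extends continuously to $\gamma=0$. Let $B(\mathbf p,\zeta)$ be smooth, homogeneous of degree $0$, and injective on that subspace for $\mathbf p=\bar{\mathbf p}$ and all $\zeta\ne0$ with $\gamma\ge0$. Then, for smooth fields $\mathbf p$ uniformly close to $\bar{\mathbf p}$ and for $\gamma\ge\gamma_0$,

$$\gamma^{1/2}\|V\|_0+|V|_0\le C\big(\gamma^{-1/2}\|(\partial_z-G)V\|_0+|BV|_0\big).$$

The constants depend on bounds for finitely many derivatives of $\mathbf p$. Redundant rows of $B$ are allowed, because the symmetrizer is constructed locally in $\zeta$.

**(C) Nash–Moser** [H, Theorems II.3.1.1 and III.1.1.1]. Suppose a smooth tame map between tame Fréchet spaces has invertible derivative throughout an open set, and the inverses form a continuous tame family. Then the map is a local diffeomorphism.

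## 2. The Lopatinski determinant

Let $\mathbb A=DS(F)$ and $\mathbf k=F^{-\top}\xi$. Then

$$(\mathbb A(w\otimes\xi))\xi=(\xi\cdot\xi)w+J^2h''(J)(\mathbf k\cdot w)\mathbf k. \tag{7}$$

For real $\xi\neq0$, the matrix $A(\xi)=\sum_{j\ge1}\xi_jA_j$ therefore has the semisimple eigenvalues

$$0,\qquad \pm|\xi|,\qquad \pm\Omega(\xi),\quad\text{where }\Omega^2=|\xi|^2+J^2h''|\mathbf k|^2.$$

Their multiplicities are $d^2-d$, $d-1$ and $1$. So (1) is constantly hyperbolic. By (2) and (3), all eigenvalues of $A_z$ are positive upstream. Downstream, one is negative and the others are positive.

The downstream linearization is $\partial_zV=GV$, $V|_{z=0}=b\psi$, where

$$G=-A_z^{-1}\Big(s+i\sum_{j\ge2}\eta_jA_j\Big),\qquad b=sb_0+i\sum_{j\ge2}\eta_jb_j,\qquad b_j=A_z^{-1}[f_j].$$

We have $b\neq0$ for $\zeta\ne0$, since the $F$-component of $A_zb$ is $s[F_1]\otimes e_1-i\sum\eta_j[v]\otimes e_j$.

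For $\gamma>0$, $G$ has exactly one eigenvalue $\mu_+$ with positive real part. For a number $\mu$ put

$$\xi=(-i\mu,\eta),\qquad i\omega=s+\sigma\mu,\qquad \mathbf k=(F^+)^{-\top}\xi=k_nn+\mathbf k',\quad \mathbf k'\perp n.$$

Then $\mu_+$ is a root of

$$\omega^2=\xi\cdot\xi+c^2\,\mathbf k\cdot\mathbf k. \tag{8}$$

Indeed, this quadratic in $\mu$ has no imaginary root for $\gamma>0$, and it has one root in each half-plane when $\eta=0$. We extend $\mu_+$ continuously to $\gamma=0$.

The vector $\mathbf k'$ is real and is determined by $\eta_j=F_j\cdot\mathbf k'$. Moreover $\xi_1=\nu k_n+F_1^+\cdot\mathbf k'$.

At $\mu=\mu_+$ we have $\omega\ne0$. Otherwise $\xi$ would be real, and (8) would force $\zeta=0$. By (7), the nonzero linear form

$$\ell_0(\dot F,\dot v)=\mathbf k\cdot\dot v+\omega^{-1}\mathbf k\cdot(\mathbb A\dot F)\xi$$

satisfies $\ell_0(\omega+A(\xi))=0$. Hence $\ell=\ell_0A_z$ is a left eigenvector of $G$ for $\mu_+$. The stable subspace is $\ker\ell$, and the Lopatinski determinant is $\Delta=\ell b$.

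Since $\det$ and $\operatorname{cof}$ are affine on rank-one lines, (2) gives

$$\begin{aligned}\Sigma:=[S]-\mathbb A(F^+)[F]&=[h']\operatorname{cof}F^--h''(J^+)[J]\operatorname{cof}F^+\\&=c^2(R-1)\big(\beta^2n\otimes n-\mathcal K(I-n\otimes n)\big)(F^+)^{-\top}.\end{aligned} \tag{9}$$

Using $\sigma[f_0]+[f_1]=0$, we obtain

$$\Delta=i\ell_0\sum_{j\ge1}\xi_j\big([f_j]-A_j[U]\big)=-i\,\mathbf k\cdot\Sigma\xi=-ic^2(R-1)\big(\beta^2k_n^2-\mathcal K|\mathbf k'|^2\big). \tag{10}$$

This agrees with the equations for the zeros in [T, ST]. We need their precise location. There are none with $\mathbf k'=0$, so normalize $\mathbf k'=e$ with $|e|=1$.

**The case $\mathcal K<0$.** A zero would have $k_n^2=-\kappa_0^2$, where $\kappa_0=\sqrt{-\mathcal K}/\beta$, and $\operatorname{Re}\mu=\nu\kappa_0$. For real $r$,

$$(\operatorname{Re}\sqrt{\mu^2+r})^2\le(\operatorname{Re}\mu)^2+\max(r,0).$$

Apply this to $(s+\sigma\mu)^2=\mu^2-|\eta|^2+c^2(\kappa_0^2-1)$. By (2), it gives $m\kappa_0^2\le\kappa_0^2-1$, that is, $Rm\le0$. This is false, so there are no zeros.

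**The case $\mathcal K\ge0$.** Put $\kappa=\sqrt{\mathcal K}/\beta$. A zero has $k_n=\pm\kappa$, so $\xi$ is real and $\gamma=0$. Up to the symmetry $(\tau,\xi)\mapsto-(\tau,\xi)$, we have $\tau=\Omega(\xi)-\sigma\xi_1$.

At a simple root, $d\mu/ds=(\partial_{\xi_1}\Omega-\sigma)^{-1}$. Thus $i\xi_1=\mu_+$ exactly when $\partial_{\xi_1}\Omega\ge\sigma$. Equality means that (8) has a double, or *glancing*, root.

With $q=n\cdot\mathsf C\mathbf k=M_*^2k_n+n\cdot\mathsf Ce$,

$$\frac\nu c\,\partial_{\xi_1}\Omega=\frac{n\cdot\mathsf C\mathbf k}{\sqrt{\mathbf k\cdot\mathsf C\mathbf k}}=\frac{M_*q}{\sqrt{q^2+M_*^2\,e\cdot\mathsf Ce-(n\cdot\mathsf Ce)^2}}. \tag{11}$$

This expression has positive derivative in $k_n$. It equals $M$ at a single value $k_n=\kappa_*(e)$, which is positive because $\partial_{\xi_1}\Omega\le1<\sigma$ at $k_n=0$. Solving gives $\kappa_*(e)=\sqrt{K(e)}/\beta$.

So the zeros correspond exactly to $\mathbf k=\kappa n+e$ with $\mathcal K\ge K(e)$. In particular, **there is a glancing zero if and only if $\mathcal K\in\mathcal G$.**

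Now regard $G$ and $b$ as functions of independent real parameters $\mathbf p=(U,\nabla\varphi,(b_j)_{j\in\mathcal I})$. Let $\bar{\mathbf p}$ be their value at the planar shock. The next lemma is the "WR" property of [BRSZ].

**Lemma 3.** *Let $\mathcal K\notin\mathcal G$ and $\Delta(\bar{\mathbf p},\zeta_0)=0$. Near $(\bar{\mathbf p},\zeta_0)$:*

1. *$G=\sum_j\mu_jP_j$, with smooth projectors $P_j$ and distinct eigenvalues $\mu_j=i\mu_j'+\gamma\mu_j''$, where $\mu_j',\mu_j''$ are smooth and real and $\mu_j''\neq0$.*
2. *$\Delta$ is a smooth nonvanishing multiple of $s-i\tau_*(\mathbf p,\eta)$, with $\tau_*$ real.*

*Proof.* At $\zeta_0$ we have $\gamma=0$ and $\eta\neq0$. Since $\sigma>1$, each of the three equations $\tau+\sigma\xi_1=0,\pm|\xi|$ has one simple real root $\xi_1$. The real quadratic (8) in $\xi_1$ has one simple real root, hence two. These five roots are distinct. The corresponding eigenspaces of $A(\xi)$ have total dimension $d^2+d$.

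By the implicit function theorem, the roots and eigenspaces continue smoothly in $\mathbf p$ and analytically in $s$. They are real for $\gamma=0$, and $\partial_\tau\xi_1\ne0$. This proves 1.

Choose $\ell$ real for $\gamma=0$. Then $\Delta/i$ is real there. By (10), $\partial_s\Delta\neq0$, because $k_n\ne0$ and $\partial_sk_n\ne0$. The real implicit function theorem gives 2. ∎

## 3. The linear problem with variable coefficients

In Sections 3 and 4 we assume $\mathcal K\notin\mathcal G$. Fix $L>0$. Let $\mathbf p(t,z,X')$ have bounded derivatives of all orders, equal $\bar{\mathbf p}$ for $z\ge L$, and be sufficiently close to $\bar{\mathbf p}$ in $C^1$.

Let $\Pi$ be the orthogonal projection onto $b^\perp$. We treat two pairs together:

$$(\mathbf G,B)=(G,\Pi)\quad\text{(direct)},\qquad(\mathbf G,B)=(-G^*,|\zeta|^{-1}b^*)\quad\text{(dual)}.$$

**Lemma 4.** *For either pair, any operator $E$ of order $0$ in the calculus, and large $\gamma$,*

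$$\mathcal N:=\gamma^{1/2}\|V\|_0+|V|_0\le C\big(\gamma^{-3/2}\|f\|_1+\gamma^{-1}|BV|_1\big),\qquad f=(\partial_z-\mathbf G-E)V.$$

*The same holds for finitely many copies of the system coupled through $E$. The constants depend on finitely many seminorms of $\mathbf p$ and $E$. The required smallness of $\mathbf p-\bar{\mathbf p}$ does not depend on $E$ or on the number of copies.*

*Proof.* The use of a weight transported along bicharacteristics follows Coulombel [C1].

Fix a zero $\zeta_0$ and a conic neighbourhood $\Gamma$ on which Lemma 3 holds. Let $\chi(\zeta)$ be a cutoff of degree $0$ supported in $\Gamma$. Call an eigenvalue $\mu=i\mu'+\gamma\mu''$ of $\mathbf G$ *outgoing* if $\mu''>0$.

*Step 1: outgoing traces.* We claim that the projector $P$ of an outgoing eigenvalue satisfies

$$|\chi PV|_1\le C(\gamma^{-1/2}\|f\|_1+\mathcal N). \tag{12}$$

Extend $\mu'$ and $\mu''$ outside $\Gamma$ as real symbols of degrees $1$ and $0$, with $\mu''\ge c_0>0$. Write $x=(t,X')$ and $\{a,q\}=\partial_\zeta a\cdot\partial_xq-\partial_xa\cdot\partial_\zeta q$, where $\partial_\zeta$ acts on $(\tau,\eta)$. Solve

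$$\partial_zq=\{\mu',q\},\qquad q=|\zeta|\tilde\chi(\zeta)\quad\text{for }z\ge L,$$

where $\tilde\chi$ is supported in $\Gamma$ and equals $1$ near $\operatorname{supp}\chi$.

Over $0\le z\le L$, the Hamiltonian flow changes $\zeta$ by a relative amount $O(L\|\mathbf p-\bar{\mathbf p}\|_{C^1})$. So $q$ is a symbol of degree $1$ supported in $\Gamma$, and $q\ge|\zeta|/2$ on $\operatorname{supp}\chi$.

Let $Q=\operatorname{Op}(qP+Q_0)$, with $Q_0$ of order $0$, and consider

$$(\partial_z-\mu-E_0)Q-Q(\partial_z-\mathbf G-E).$$

The terms of order $2$ cancel. We use the identity $P\partial_x\mathbf G=(\partial_x\mu)P-(\partial_xP)(\mathbf G-\mu)$. Modulo order $0$, the symbol is then

$$i\gamma\{\mu'',q\}P+qY-qE_0P+(Y'+Q_0)(\mathbf G-\mu),$$

where

$$Y=\partial_zP+i\partial_\zeta\mu\cdot\partial_xP-i\partial_\zeta P\cdot\partial_x\mathbf G+PE,\qquad Y'=i\partial_\zeta q\cdot\partial_xP$$

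have order $0$. Choose $E_0=Y$ on $\operatorname{supp}q$, and $Q_0=-Y'-qY(\mathbf G-\mu)^{-1}(I-P)$. Only the first term remains, and it is $\gamma$ times a symbol of order $0$. Hence

$$\|(\partial_z-\mu-E_0)QV\|_0\le C(\|f\|_1+\gamma\|V\|_0).$$

For large $\gamma$, Gårding's inequality gives $\operatorname{Re}(\mu+E_0)\ge c_0\gamma/2$. Taking the scalar product with $QV$ and integrating in $z$ yields

$$|QV|_0\le C\gamma^{-1/2}(\|f\|_1+\gamma\|V\|_0).$$

Since $q$ is elliptic on $\operatorname{supp}\chi$, (12) follows.

*Step 2: the full trace near a zero.* Write the projector of $G$ for $\mu_+$ as $P_+=r\ell$. The sum $P_{\rm out}$ of the outgoing projectors is $P_+$ in the direct case and $I-P_+^*$ in the dual case. In the two cases, respectively,

$$\Delta I=(\Delta-b\ell)\Pi+b\ell P_{\rm out},\qquad \bar\Delta I=\ell^*b^*+(\bar\Delta-\ell^*b^*)P_{\rm out}.$$

By Lemma 3, both identities can be written on $\Gamma$ as

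$$(\gamma\pm i(\tau-\tau_*))I=H_1B+H_2P_{\rm out},$$

with $H_1,H_2$ of degree $1$. Extend $\tau_*$ as a real symbol. The operator on the left then has real part at least $\gamma-C$. Applying it to $\chi V$ and using (12), we get

$$\gamma|\chi V|_0\le C\big(|BV|_1+\gamma^{-1/2}\|f\|_1+\mathcal N\big). \tag{13}$$

*Step 3: conclusion.* The stable subspace is $\ker\ell$ in the direct case and $\mathbb C\ell^*$ in the dual case. So $B$ is injective on it wherever $\Delta\ne0$.

Choose finitely many cutoffs $\chi_i$ as above with no common zero on $\{\Delta=0\}$. Then (B) applies to the boundary symbol $(B,\chi_1I,\chi_2I,\dots)$. In the dual case it is applied to the transposed system with time reversed. Thus

$$\mathcal N\le C\Big(\gamma^{-1/2}\|f\|_0+|BV|_0+\sum_i|\chi_iV|_0\Big).$$

Insert (13) and absorb $C\mathcal N/\gamma$. Nothing changes for several coupled copies. ∎

Now consider

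$$\partial_zV=(G+E)V+E'\psi+f,\qquad V|_{z=0}=(b+E'')\psi+g, \tag{14}$$

where $E,E',E''$ are multiplication operators. Put $\mathbf a=(\mathbf p-\bar{\mathbf p},E,E',E'')$. Call a function *flat* if it vanishes to infinite order at $t=0$.

**Proposition 5.** *Given $T$ and $L$, there are $k_0,\delta_0$ such that the following holds on $[0,T]$. Let $\mathbf a\in H^\infty$, with $\mathbf p=\bar{\mathbf p}$ for $z\ge L$ and $\|\mathbf a\|_{H^{k_0}}\le\delta_0$. For flat $(f,g)\in H^\infty$, problem (14) has a flat $H^\infty$ solution, unique on each $[0,T']$. For every $l$,*

$$\|(V,\psi)\|_{H^l}\le C_l\big(\|(f,g)\|_{H^{l+1}}+\|\mathbf a\|_{H^{l+k_0}}\|(f,g)\|_{H^{k_0}}\big). \tag{15}$$

*Proof.* We follow the scheme of [Me2, C2, CS]. Use linear extension operators bounded in all Sobolev norms to extend $\mathbf a,f,g$ to functions supported in $|t|<2T$, with $f=g=0$ for $t<0$.

*Basic estimate.* Ellipticity of $b$ gives $|\psi|_1\le C(|V|_0+|g|_0)$ for large $\gamma$. The identity $\Pi b=0$ gives $|\Pi V|_1\le C(|\psi|_1+|g|_1)$. Also $\|E'\psi\|_1\le C|\psi|_1$. With $\mathcal N_l=\|V\|_l+|\psi|_{l+1}$, Lemma 4 therefore yields

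$$\mathcal N_0\le C\gamma^{-1}(\|f\|_1+|g|_1) \tag{16}$$

for solutions in $e^{\gamma t}H^2$ and $\gamma\ge\gamma_1$. This requires only bounds on $E,E',E''$, not smallness. It also holds for coupled copies.

*Existence.* Take adjoints in the weighted $L^2$ spaces. For a test function $Z$ put

$$f^\sharp=-\partial_zZ-(G+E)^*Z,\qquad g^\sharp=-(b+E'')^*Z|_{z=0}-\int_0^\infty E'^*Z\,dz.$$

The weak form of (14) is

$$\langle f,Z\rangle+\langle g,Z|_{z=0}\rangle=\langle V,f^\sharp\rangle+\langle\psi,g^\sharp\rangle.$$

Apply the dual case of Lemma 4 to $\Lambda^{-l-1}Z$. Conjugation by $\Lambda^{l+1}$ changes only terms of order $0$. So, for $\gamma$ large depending on $l$ and $\mathbf a$,

$$\|Z\|_{-l-1}+|Z|_{-l-1}\le C(\|f^\sharp\|_{-l}+|g^\sharp|_{-l-1}).$$

The Hahn–Banach theorem gives a weak solution with $\mathcal N_l<\infty$. The equation supplies the normal derivatives. For $l\ge2$ we thus obtain a solution of (14) in $e^{\gamma t}H^l$.

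*Independence of $\gamma$ and causality.* Take solutions with weights $\gamma\le\gamma'\le\gamma+1$. Their difference, multiplied by $(1+e^t)^{-1}$, lies in $e^{\gamma t}H^2$. It solves a homogeneous problem (14) in which $E,E''$ are changed by uniformly bounded smooth terms. By (16) it vanishes, after one fixed increase of $\gamma_1$. So the solution does not depend on $\gamma$ or $l$.

If $f,g$ vanish for $t<t_0$, letting $\gamma\to\infty$ in (16) shows that the solution does too. This gives flatness. It also gives uniqueness on $[0,T']$, by extending a homogeneous solution past $T'$ with compact support in time.

For $t>2T$ the coefficients are constant. Multiplying the solution by a cutoff supported there gives a constant-coefficient problem whose data have compact support in time. For that problem $\Lambda$ commutes with the operators, so the threshold for $\gamma$ does not depend on $l$. Hence the solution lies in $e^{\gamma t}H^\infty$ for all $\gamma$ above a fixed threshold.

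*Tame estimate.* Consider the vector of all tangential derivatives $\gamma^{l-|\alpha|}\partial^\alpha(V,\psi)$ with $|\alpha|\le l$. It solves coupled copies of (14).

Commutator terms in which exactly one derivative falls on a coefficient of $G$ or $b$ have order $0$ in this vector. We include them in $E$ and $E''$, whose bounds then involve only $l$ and $\|\mathbf a\|_{H^{k_0}}$. Every other commutator term contains at most $|\alpha|-1$ derivatives of $(V,\psi)$. Thus (16) gives

$$\mathcal N_l\le\frac{C_l}\gamma\Big(\|f\|_{l+1}+|g|_{l+1}+\sum_{j=0}^l\|\mathbf a\|_{H^{j+k_0}}\mathcal N_{l-j}\Big).$$

By interpolation, the sum is at most $C_l(\mathcal N_l+\|\mathbf a\|_{H^{l+k_0}}\mathcal N_0)$. Fix $\gamma$ large, depending only on $l$, absorb $\mathcal N_l$, and use (16) for $\mathcal N_0$. This proves (15) for tangential derivatives.

The first equation of (14) expresses $\partial_zV$ through tangential derivatives. Induction on the number of normal derivatives, with the same interpolation, completes (15). ∎

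## 4. Proof of Theorem 1

**The upstream state.** Extend the upstream datum across the front by a fixed linear extension operator in $z$. By (A), the Cauchy problem in the coordinates $(t,X)$ has a solution $W$ close to $\bar U^-$.

We record a uniqueness statement, which does not use $\mathcal K\notin\mathcal G$.

> **(U)** If a smooth solution of (4)–(5) has $U^--\bar U^-$ and $\nabla\varphi$ uniformly small, then $U^-=W$ ahead of its front.

Indeed, $U^--W$ is flat and solves a homogeneous linear system in $z<0$ whose stable subspace is trivial. Extend it past the final time, apply (B) with $B=0$, and let $\gamma\to\infty$.

It remains to find $u=U^+-\bar U^+$ and $\varphi$, with $U^-=W(t,\varphi-\sigma t,X')$ in (5).

**Existence.** Let $C_0$ bound the propagation speeds in the straightened coordinates near the planar shock. Fix $L>2+C_0T$. Take $\chi(z)$ equal to $1$ for $z\le L-1$ and to $0$ for $z\ge L$.

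Let $\mathcal F(u,\varphi;W)$ be the pair consisting of

$$\sum_{j\in\mathcal I}A_j(\bar U^++\chi u)\partial_ju+A_z(\bar U^++\chi u,\chi\nabla\varphi)\partial_zu$$

and the left side of (5). Its interior linearization is

$$\mathcal L\dot u-\chi\sum_{j\in\mathcal I}\partial_j\psi\,A_j\partial_zu,$$

where $\mathcal L=\sum_{j\in\mathcal I}A_j\partial_j+A_z\partial_z$ plus a term of order $0$. In terms of Alinhac's good unknown $V=\dot u-\chi\psi\,\partial_zu$, this equals $\mathcal LV+\psi\,\mathcal L(\chi\partial_zu)$.

The boundary linearization is $A_zV-\sum_{j\in\mathcal I}[f_j]\partial_j\psi$ plus a multiple of $\psi$. After multiplication by $A_z^{-1}$, the exact linearization therefore has the form (14). Its coefficients $\mathbf a$ are small when $(u,\varphi,W-\bar U^-)$ is small.

For $\mathbf u^a=(u^a,\varphi^a)\in H^\infty$ and flat $\mathbf w\in H^\infty$, consider the map

$$(\mathbf u^a,W,\mathbf w)\longmapsto\big(\mathbf u^a,\ W,\ \mathcal F(\mathbf u^a+\mathbf w;W)-\mathcal F(\mathbf u^a;W)\big). \tag{17}$$

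Its last component is flat. The spaces involved are tame, since Seeley extension makes them tame direct summands of $H^\infty$ spaces without boundary. The map is smooth and tame by the Moser product and composition inequalities.

Its derivative is triangular. By Proposition 5, the derivative is invertible near $(0,\bar U^-,0)$, with tame estimates. The resolvent identity gives continuity of the inverses. By (C), (17) is a local diffeomorphism.

For small $D$, the component of (5) along $[\bar U]$ can be solved for $\partial_t\varphi$. Hence the formal solution is unique, and each of its coefficients is a smooth function of finitely many derivatives of $D$ and their traces.

By Borel's lemma, this series has a sum $\mathbf u^a\in H^\infty$. We may make $\mathbf u^a$ small in any prescribed Sobolev norm by taking $k$ large and $\|D\|_{H^k}$ small. By compatibility, $\mathcal F(\mathbf u^a;W)$ is flat.

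Every neighbourhood in $H^\infty$ contains a ball for a single Sobolev norm. So for suitable $k$ and $\delta$ we can invert (17) at $(\mathbf u^a,W,-\mathcal F(\mathbf u^a;W))$. This gives a solution of $\mathcal F=0$ that is small in any prescribed norm.

By finite propagation speed, $u=0$ for $z\ge1+C_0T$. The cutoff therefore has no effect, and (4)–(5) hold. Since $F_t=\nabla v$ in distributions, $F$ remains a gradient.

**Dependence on the data.** Subtract the equations for two small solutions and apply the mean value formula. The pair

$$\psi=\tilde\varphi-\varphi,\qquad V=\tilde u-u-\chi\psi\,\partial_zu$$

solves (14) with small coefficients, with $f=0$, and with $g$ linear in the trace of $\tilde W-W$ on a front. Here the $b_j$ are averaged real coefficients, which Section 3 allows.

For large $k$, any fixed Sobolev norm of $g$ is at most $C\|D-\tilde D\|_{H^k}$. The same holds for any fixed number of Taylor coefficients of $(V,\psi)$ at $t=0$. Subtract a Borel sum of this Taylor series obeying the same bound, and apply (15) to the flat remainder. Together with (A), this proves the Lipschitz estimate.

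**Uniqueness.** Suppose another smooth solution agrees with ours up to a time $t_0\ge0$. The two have the same Taylor series at $t_0$, so their difference is small in any fixed norm up to a slightly later time. Statement (U) and the uniqueness in Proposition 5, applied to the difference as above, show that they agree up to that later time. Hence they agree throughout. ∎

## 5. Proof of Theorem 2

We superpose a weak shear wave on the shock. It bends sound rays back towards the front, and near a glancing zero the repeated reflections amplify frequency $\lambda$ at the rate $\lambda^{1/3}$.

That weak Lopatinski conditions are sensitive to glancing rays is known for linear scalar equations; see Eskin [E]. Nonlinear ill-posedness is formulated in a similar way in [GT].

Fix $e_0$ with $K(e_0)=\mathcal K$. Then $\kappa=\kappa_*(e_0)>0$ and $R>1$.

### 5.1 Moving slightly past the glancing value

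Consider the planar shocks obtained by varying $F_1^+\cdot e_0$ and $J^-$. The other components of $\bar U^+$ are kept fixed, and (2) determines the rest. Then $n,\nu,c$ are fixed, and (3) persists.

**Lemma 6.** *On this two-parameter family, $\kappa-\kappa_*(e_0)$ has nonzero differential at the given shock.*

*Proof.* Use $J^-$ and $x=(\nu\kappa+F_1^+\cdot e_0)/c$ as coordinates. Put $\Theta=c^{-2}\sum_{j\ge2}(F_j\cdot e_0)^2$ and $Y=\sqrt{1+\kappa^2+\Theta}$. By (11), $\kappa-\kappa_*$ is a smooth positive multiple of

$$H=\kappa+M_1x-\sqrt{m+M_1^2}\,\sqrt{Y^2+x^2}.$$

Suppose $\partial_xH=0$. By concavity, $x$ then maximizes $H$. By Cauchy–Schwarz, $\max_xH=\kappa-\sqrt m\,Y$. So this quantity vanishes at the given shock, and its derivative in $J^-$ is $\partial_{J^-}H$. It is a positive multiple of

$$\kappa^2-mY^2=m(R-1)-m\Theta-1.$$

By (3),

$$\partial_{J^-}\big(m(R-1)\big)=\frac{h''(J^-)}{J^+h''(J^+)}>0,\qquad \partial_{J^-}m=\frac{h''(J^-)-mh''(J^+)}{(J^--J^+)h''(J^+)}<0.$$

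Hence $\partial_{J^-}H>0$. ∎

For a unit vector $e\perp n$, let $\eta=(F_j\cdot e)_{j\ge2}$. Choose a sequence of pairs $(\lambda,e)$ with $\lambda\to\infty$ and $e\to e_0$, such that $e^{i\lambda\eta\cdot X'}$ is periodic on $\mathbb Y$. Put $\varepsilon=\lambda^{-1/3}$.

Let $\theta>0$ be a constant to be fixed below. Lemma 6 and the implicit function theorem give planar shocks converging to the original one for which

$$\kappa=\kappa_*(e)+\theta\varepsilon/\nu. \tag{18}$$

From now on, $F^\pm,\sigma,\kappa,\kappa_*$ and $\Sigma$ refer to these shocks, and $z=X_1+\sigma t$.

### 5.2 The background solution

Add to the motion of the planar shock the shear wave

$$-\tfrac a2\big(z^2-(\sigma^2-1)t^2\big)e,\qquad a>0.$$

(Finite-amplitude plane waves in these materials were studied by John [J].) This function is annihilated by $\Box=\partial_t^2-\Delta_X$. The deformation gradient becomes

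$$F^\pm(z)=F^\pm-az\,e\otimes e_1.$$

Its determinant is still $J^\pm$, because $e\perp n$. Since $\operatorname{div}\operatorname{cof}F=0$, system (1) holds on both sides. On $z=0$, neither $F^\pm$ nor $[v]$ changes, so the jump conditions hold too.

Cut off the two initial states to the original constants $\bar U^\pm$ for $|X_1|\ge1$, leaving them unchanged for $|X_1|\le\frac12$. Solve the two one-dimensional Cauchy problems. By (A), there is a fixed $T_0>0$ such that their solutions agree with the explicit ones for $|z|\le\frac14$ and $t\le T_0$.

Gluing them along $z=0$ gives a smooth solution $\mathbf u$ with admissible datum $D$. Fix $a>0$ so small that $\|D\|_{H^k}<\delta/2$ for large $\lambda$, and that the smallness required in (U) holds with room to spare.

Put $\mathbb A(z)=DS(F^+(z))$ and $\nabla_y=F^+(z)^{-\top}\nabla_X$. The identity $\operatorname{div}\operatorname{cof}F=0$ and its linearization give

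$$\mathcal P\phi:=\phi_{tt}-\operatorname{div}(\mathbb A(z)\nabla\phi)=\Box\phi-c^2\nabla_y\operatorname{div}_y\phi.$$

### 5.3 A rapidly decaying adjoint mode

**Lemma 7.** *If $\theta>0$ is small enough, then for every $N$ and all large $\lambda$ in the sequence there is a smooth complex vector field $\phi$ on $t\ge0$ with the following properties. It is supported in $\{t<T,\ |z|<\frac14\}$, and*

$$\|\phi\|_{C^2(z\ge-\varepsilon^2)}\le C_N\lambda^2,\qquad \sup_{z\ge-\varepsilon^2}|\mathcal P\phi|+\sup_{z=0}|\Sigma:\nabla\phi|\le C_N\lambda^{-N}. \tag{19}$$

*It depends on $X'$ only through the factor $e^{i\lambda\eta\cdot X'}$. Moreover $|\phi(0,\cdot)|\ge c_1>0$ for $\varepsilon^2\le z\le2\varepsilon^2$, with $c_1$ independent of $\lambda$.*

*Proof.* Put $(\xi_0,\eta)=(F^+)^\top(\kappa_*n+e)$ and $\omega_0=\Omega(\xi_0,\eta)$. This is a glancing frequency, so

$$\omega_0^2=\xi_0^2+|\eta|^2+c^2(1+\kappa_*^2),\qquad \sigma\omega_0=\xi_0+c^2\kappa_*/\nu. \tag{20}$$

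Let $x=z/\varepsilon^2$ and $D_x=-i\partial_x$. We seek

$$\phi=e^{i\lambda(\tau t+\xi_0z+\eta\cdot X')}\big(\Phi(x)n+u(x)e\big),\qquad \tau=\omega_0-\sigma\xi_0+\varepsilon^2\mathcal E.$$

On the amplitude, $\Box$ acts as $-\lambda^2\mathsf P$ and $\nabla_y$ acts as $i\lambda(n\mathsf N+e)$, where

$$\mathsf P=(\omega_0+\varepsilon\sigma D_x+\varepsilon^2\mathcal E)^2-(\xi_0+\varepsilon D_x)^2-|\eta|^2,\qquad \mathsf N=\kappa_*+\frac{\varepsilon D_x+a\varepsilon^2x}\nu.$$

By (9), the equations $\mathcal P\phi=0$ and $\Sigma:\nabla\phi|_{z=0}=0$ become

$$\mathsf P\Phi=c^2\mathsf N(\mathsf N\Phi+u),\qquad \mathsf Pu=c^2(\mathsf N\Phi+u),\qquad(\mathsf N\Phi-\kappa^2u)(0)=0. \tag{21}$$

We solve (21) in formal power series, $u=\sum\varepsilon^ju_j$ and $\mathcal E=\sum\varepsilon^j\mathcal E_j$. We substitute (18) for $\kappa$. The remaining constants are treated as parameters near their limiting values, subject to (20).

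*Reduction to a scalar equation.* Since $\mathsf P=c^2(1+\kappa_*^2)+O(\varepsilon)$, it has a formal inverse whose coefficients are differential operators. Put

$$\tilde{\mathsf N}=\mathsf P^{-1}\mathsf N\mathsf P=\mathsf N+\mathsf P^{-1}[\mathsf N,\mathsf P]=\mathsf N+O(\varepsilon^3),\qquad\Phi=\tilde{\mathsf N}u.$$

The first equation of (21) then follows from the second. By (20) and (18), the operators in the two remaining equations are

$$\mathsf P-c^2(\mathsf N\tilde{\mathsf N}+1)=\varepsilon^2\big(2\omega_0\mathcal E-a_2D_x^2-a_1x\big)+O(\varepsilon^3),$$

$$\mathsf N\tilde{\mathsf N}-\kappa^2=\frac{2\kappa_*}\nu\,\varepsilon\,(D_x-\theta)+O(\varepsilon^2),$$

where $a_2=1+c^2/\nu^2-\sigma^2>0$ and $a_1=2c^2\kappa_*a/\nu>0$.

*Leading order.* Let $\varrho=(a_1/a_2)^{1/3}$. The interior equation is solved by

$$u_0=\operatorname{Ai}(\varrho x+w_0),\qquad 2\omega_0\mathcal E_0=-a_2\varrho^2w_0.$$

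The boundary condition is $\varrho\operatorname{Ai}'(w_0)=i\theta\operatorname{Ai}(w_0)$.

Let $w_*<0$ be a zero of $\operatorname{Ai}'$. The derivative of $\operatorname{Ai}'/\operatorname{Ai}$ at $w_*$ equals $w_*$. So there is a solution

$$w_0=w_*+\frac{i\theta}{\varrho w_*}+O(\theta^2).$$

Fix $\theta>0$ small. Then $\operatorname{Im}w_0<0$, and hence $\operatorname{Im}\mathcal E_0>0$, uniformly in the parameters.

*Higher orders.* Let $\mathcal V=\mathbb C[x]u_0+\mathbb C[x]u_0'$. This space is invariant under $x$ and $D_x$. The operator $\mathcal A=a_2D_x^2+a_1x-2\omega_0\mathcal E_0$ maps $\mathcal V$ onto itself. This follows by induction on $j$ from

$$(\partial_w^2-w)(w^j\operatorname{Ai}')=(2j+1)w^j\operatorname{Ai}+j(j-1)w^{j-2}\operatorname{Ai}',$$

$$(\partial_w^2-w)(w^{j+1}\operatorname{Ai})=2(j+1)w^j\operatorname{Ai}'+j(j+1)w^{j-1}\operatorname{Ai}.$$

At step $j\ge1$ we must solve

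$$\mathcal Au_j=2\omega_0\mathcal E_ju_0+r_j,\qquad u_j'(0)-i\theta u_j(0)=g_j,$$

where $r_j\in\mathcal V$ and $g_j\in\mathbb C$ are determined by the earlier steps.

Choose $\tilde u_j\in\mathcal V$ with $\mathcal A\tilde u_j=r_j$. Since $\mathcal Au_0'=-a_1u_0$, the function

$$u_j=\tilde u_j-(2\omega_0/a_1)\mathcal E_ju_0'$$

solves the interior equation. The boundary condition then determines $\mathcal E_j$, because

$$u_0''(0)-i\theta u_0'(0)=(\varrho^2w_0+\theta^2)u_0(0)\ne0.$$

All coefficients depend continuously on the parameters.

*Truncation.* Truncate the series for $u,\Phi,\mathcal E$ at a sufficiently high order. Elements of $\mathcal V$ decay faster than exponentially as $x\to+\infty$. Also

$$\operatorname{Im}(\lambda\tau)=\lambda^{1/3}\operatorname{Im}\mathcal E\ge c_2\lambda^{1/3},\qquad c_2>0.$$

Cutting off in $t\in[T/2,3T/4]$ and in $z\in[\frac18,\frac15]$ therefore causes errors that are $O(\lambda^{-\infty})$. Cut off in any smooth way in $z<-\varepsilon^2$. This proves (19).

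The lower bound holds because $\operatorname{Ai}$ has only real zeros, so $u_0$ does not vanish on $[1,2]$. ∎

### 5.4 Testing the nonlinear equations

Choose an integer $P$ with $(2\alpha-1)P>2k+3$, and take $N=P+2$ in Lemma 7. Fix a nonzero $\chi_1\in C_c^\infty(1,2)$ with $\chi_1\ge0$. Obtain $\tilde D$ from $D$ by adding

$$w=\lambda^{-P}\chi_1(z/\varepsilon^2)\operatorname{Re}\phi(0,\cdot)$$

to the initial velocity. Since $w$ vanishes near the front, $\tilde D$ is admissible. The explicit form of $\phi$ and averaging in $X'$ give

$$\|w\|_{H^k}\le C\lambda^{k-P},\qquad \operatorname{Re}\int\phi(0,\cdot)\cdot w\,dX\ge c_3\lambda^{-P-2/3}. \tag{22}$$

In particular, $\|\tilde D\|_{H^k}<\delta$ for large $\lambda$.

Suppose a smooth solution with datum $\tilde D$ satisfies (6). Let $\mathsf d$ be the left side of (6). For large $\lambda$,

$$\mathsf d\le C\lambda^{\alpha(k-P)}<\varepsilon^2.$$

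We compare the two solutions in the coordinates $(t,X)$, in the region $|z|<\frac14$. Their fronts are $z=0$ and $z=\psi(t,X')$, with $|\psi|\le\mathsf d$. There are three regions:

- Ahead of both fronts, $\tilde U=U$, by (U).
- Behind both fronts, $\tilde U-U=O(\mathsf d)$.
- Between the fronts, each solution is within $O(\mathsf d)$ of the corresponding one-sided trace of $U$.

Put $Y=\int_0^t(\tilde v-v)\,dt'$. Then $Y_t=\tilde v-v$ and $\nabla Y=\tilde F-F$. Each line $X=\text{const}$ spends time $O(\mathsf d)$ in the strip $|z|\le\mathsf d$. Hence $|Y|\le C\mathsf d$, and $Y=0$ for $z<-\mathsf d$.

Define the remainder

$$\mathcal R=S(\tilde F)-S(F)-\mathbb A(z)(\tilde F-F).$$

It vanishes ahead of both fronts and is $O(\mathsf d^2)$ behind both. Between them it equals $-\operatorname{sgn}(\psi)\Sigma+O(\mathsf d)$.

Subtract the weak forms of the two momentum equations, tested against $\phi$. Integrating by parts and using the symmetry of $\mathbb A$, we get

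$$\int\phi(0,\cdot)\cdot w\,dX=\iint\mathcal P\phi\cdot Y+\iint\nabla\phi:\mathcal R.$$

By (19), the first term on the right is $O(\mathsf d\lambda^{-N})$. The second equals

$$-\int_{z=0}\psi\,\Sigma:\nabla\phi\,dt\,dX'+O(\lambda^2\mathsf d^2)=O(\mathsf d\lambda^{-N}+\lambda^2\mathsf d^2).$$

With (22), this gives

$$\lambda^{-P-1}\le C\big(\lambda^{-P-2}+\lambda^{2+2\alpha(k-P)}\big),$$

with $C$ independent of $\lambda$. By the choice of $P$, both exponents on the right are less than $-P-1$. This is impossible for large $\lambda$. ∎
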